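\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\tp}{tp}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\muu}{\mu_{\mathrm{u}}}

\title[A short proof of the Jahel--Tsankov dichotomy]{A short proof of the Jahel--Tsankov dichotomy for the space of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a transitive, $\aleph_0$-categorical structure with no algebraicity and with weak elimination of imaginaries. Jahel and Tsankov proved that either $\Aut(M)$ preserves a linear order on $M$, or the uniform random order is the only $\Aut(M)$-invariant one. We give a short proof from the definitions. It shows that every ergodic invariant random order is obtained by comparing independent uniform labels through monotone functions, one for each $2$-type. The dichotomy follows by confining the labels to a suitable interval.
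\end{abstract}

\maketitle

\section{Introduction}

A countable set $M$ can be ordered at random by giving its points independent labels, uniform in $(0,1)$, and comparing the labels. The law of this order is the \emph{uniform measure} $\muu$ on the compact space $\LO(M)$ of linear orders on $M$. It is the only probability measure invariant under all permutations of $M$ \cite{GW}. When $M$ carries a structure, one can ask whether invariance under $\Aut(M)$ is already enough to single out $\muu$. Angel, Kechris, and Lyons \cite{AKL} showed that it is for the random graph and several other homogeneous structures, and Balister, Bollob\'as, and Janson \cite{BBJ} treated many hereditary classes of graphs. This paper is about the following general answer, the main theorem of \cite{JT}. Its hypotheses are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Jahel--Tsankov]\label{th:main}
Suppose that the structure $M$ is transitive and $\aleph_0$-categorical, has no algebraicity, and weakly eliminates imaginaries. Then one and only one of the following is true:
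\begin{enumerate}
\item\label{i:fixed} some linear order on $M$ is $\Aut(M)$-invariant (equivalently, definable);
\item\label{i:unique} $\muu$ is the only $\Aut(M)$-invariant probability measure on $\LO(M)$.
\end{enumerate}
\end{theorem}

The proof in \cite{JT} has three parts. The first derives a conditional independence theorem from Tsankov's classification of the unitary representations of oligomorphic groups \cite{T12}. The second attaches conditional probabilities to the points of $M$ and, when their law has no atoms, recovers the order from them along alternating paths. The third handles atoms. It conditions repeatedly to build a sequence of new invariant measures, proves each of them ergodic, and shows that the last is a point mass. Other approaches to independence have been found since. Tsankov \cite{T24} proved a de Finetti theorem for primitive groups using tail $\sigma$-fields, and Barritault, Jahel, and Joseph \cite{BJJ} developed his method into a criterion for conditional independence. We are not aware of an earlier replacement for the second and third parts.

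The proof given here uses no representation theory, conditional independence, or paths, and it needs no separate treatment of atoms. Beyond basic measure theory, it relies only on the Krein--Milman theorem. A second moment estimate and a coupling show that every ergodic measure comes from independent labels, much as $\muu$ does.

\begin{theorem}\label{th:rep}
Let $M$ be as in Theorem~\ref{th:main} and let $\mu$ be an ergodic, $\Aut(M)$-invariant probability measure on $\LO(M)$. Then there are non-decreasing functions $\phi_\tau \colon (0,1) \to [0,1]$, indexed by the $2$-types, with the following property. If $(U_a)_{a \in M}$ are independent and uniform in $(0,1)$, then the random relation defined on distinct points by
\begin{equation}\label{eq:model}
  a \prec b \iff U_a \leq \phi_{\tp(ab)}(U_b)
\end{equation}
is almost surely a linear order, and its law is $\mu$.
\end{theorem}

Theorem~\ref{th:main} is a quick consequence. If every $\phi_\tau$ is the identity, then $\mu = \muu$. If not, there is an interval $I$ such that, for labels in $I$, the right-hand side of \eqref{eq:model} depends only on $\tp(ab)$. This gives an invariant linear order. Theorem~\ref{th:rep} appears to be new. It also describes the invariant measures in case \ref{i:fixed}, a question raised in \cite[Section~5.2]{JT}.

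Several of the ideas come from earlier work. The variables $\eta_b$ in Lemma~\ref{l:curve} are those of \cite{JT}, obtained here as limiting frequencies. Our restriction of the labels to an interval plays the role of the conditioning on atoms in that paper. Replacing points by large sets, and relating ranks in different sets by monotone functions, is a technique of \cite{BBJ}. There, every permutation of each set is an automorphism, so the classical de Finetti theorem applies. Our sets need not have any symmetry, and we use Proposition~\ref{p:lln} instead. That proposition is a form of the de Finetti theorems of \cite{JT, T24}; what we add is a direct proof, by maximizing an inner product that takes finitely many values. Finiteness of this kind is exploited in much greater generality by Chevalier and Hrushovski \cite{CH}. Finally, duplicating points in the absence of algebraicity is a device of Ackerman, Freer, and Patel \cite{AFP}.

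Section~\ref{sec:prelim} contains the definitions and two standard lemmas, with proofs. The second moment estimate is in Section~\ref{sec:lln}, and both theorems are proved in Section~\ref{sec:orders}. Section~\ref{sec:examples}, which the proofs do not use, discusses the hypotheses and the converse of Theorem~\ref{th:rep}.

\section{Preliminaries on permutation groups}\label{sec:prelim}

Let $M$ be a countably infinite structure and let $G = \Aut(M)$. For a finite, possibly empty, set $C \subseteq M$, write $G_C$ for its pointwise stabilizer. A subgroup of $G$ is \emph{open} if it contains some $G_C$. As in \cite[Section~2]{JT}, we express the hypotheses in terms of $G$:
\begin{itemize}
\item $M$ is \emph{transitive} if $G$ has a single orbit on $M$;
\item $M$ is \emph{$\aleph_0$-categorical} if $G$ has finitely many orbits on each $M^n$;
\item $M$ has \emph{no algebraicity} if, for each finite $C$, all orbits of $G_C$ in $M \setminus C$ are infinite;
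\item $M$ \emph{weakly eliminates imaginaries} if each open subgroup of $G$ has a finite-index subgroup of the form $G_D$, with $D \subseteq M$ finite.
\end{itemize}
All four are assumed until the end of Section~\ref{sec:orders}. For distinct $a, b \in M$, we write $\tp(ab)$ for the $G$-orbit of $(a,b)$, and we call these orbits \emph{$2$-types}.

\begin{lemma}\label{l:blowup}
Let $C \subseteq M$ be finite, let $a_1, \ldots, a_n \in M \setminus C$ be distinct, and let $N \geq 1$. There are $N$-element sets $A_1, \ldots, A_n \subseteq M$ such that
\[
  A_1 \times \cdots \times A_n \subseteq G_C \cdot (a_1, \ldots, a_n).
\]
\end{lemma}

\begin{proof}
Start with $A_i = \{a_i\}$ and enlarge the sets one at a time, maintaining the inclusion. The inclusion forces $C, A_1, \ldots, A_n$ to be pairwise disjoint. So at step $i$, the point $a_i$ lies outside $S = C \cup \bigcup_{j \neq i} A_j$, and we can replace $\{a_i\}$ by $N$ points of the infinite orbit $G_S \cdot a_i$. Each tuple in the new product is the image of a tuple in the old one under an element of $G_S \leq G_C$.
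\end{proof}

The next lemma says that $G_C$ acts \emph{primitively} on its orbits. It is our only use of weak elimination of imaginaries.

\begin{lemma}\label{l:primitive}
Let $C \subseteq M$ be finite and let $X$ be an orbit of $G_C$ in $M \setminus C$. A $G_C$-invariant equivalence relation on $X$ either is equality or has a single class.
\end{lemma}

\begin{proof}
Suppose that a class $Y$ contains distinct points $a$ and $b$. The group $V = \{g \in G_C : g \cdot Y = Y\}$ is transitive on $Y$ and contains $G_{C \cup \{a\}}$. Thus $V$ is open, and $V \cdot a = Y \supseteq G_{C \cup \{a\}} \cdot b$ is infinite. The points outside $C \cup \{a\}$ also have infinite $V$-orbits, since their $G_{C \cup \{a\}}$-orbits are infinite. Now choose $G_D \leq V$ of finite index. Every point of $D$ has a finite $V$-orbit, so $D \subseteq C$. Hence $G_C \leq G_D \leq V$ and $Y = X$.
\end{proof}

\section{A law of large numbers and de Finetti's theorem}\label{sec:lln}

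A measure-preserving action on a probability space induces an isometric action on $L^2$, given by $(g \cdot f)(x) = f(g^{-1} \cdot x)$. We write $\|\cdot\|$ for the $L^2$ norm, and we identify events, or random variables, that agree almost surely. The action is \emph{ergodic} if every invariant event has probability $0$ or $1$. In that case, invariant random variables are constant.

\begin{prop}\label{p:lln}
Let $C \subseteq M$ be finite and let $X$ be an orbit of $G_C$ in $M \setminus C$. Suppose that $G_C$ acts on a probability space, preserving the measure, and that $(E_a)_{a \in X}$ are events with $g \cdot E_a = E_{g \cdot a}$ for all $g \in G_C$ and $a \in X$. For finite, non-empty $A \subseteq X$, put $f_A = |A|^{-1} \sum_{a \in A} \one_{E_a}$. Then there is a $G_C$-invariant random variable $f$ with values in $[0,1]$ such that
\[
  \|f_A - f\| \leq |A|^{-1/2} \quad \text{for all such } A.
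\]
If the action is ergodic, then $f$ is the constant $\bP(E_a)$.
\end{prop}

\begin{proof}
As $G_C$ has finitely many orbits on $X^2$, the probability $\bP(E_a \cap E_b)$ attains a maximum $m$ over the pairs $a \neq b$. Expanding the square gives $\|f_A\|^2 \leq m + 1/|A|$ for every $A$.

Write $a \sim b$ if $\bP(E_a \cap E_b) \geq m$. This relation is invariant and symmetric, and it holds for some pair of distinct points. It is reflexive because all the $E_a$ have the same probability. If $a \sim b$ for all $a \in A$ and $b \in B$, then $\langle f_A, f_B \rangle \geq m$, and therefore
\begin{equation}\label{eq:cauchy}
  \|f_A - f_B\|^2 \leq \frac{1}{|A|} + \frac{1}{|B|}.
\end{equation}

To see that $\sim$ is transitive, let $a_1 \sim a_2 \sim a_3$ be distinct, and take $N$-element sets $A_1, A_2, A_3$ from Lemma~\ref{l:blowup}. By invariance, the Cauchy--Schwarz inequality, and \eqref{eq:cauchy},
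\begin{align*}
  \bP(E_{a_1} \cap E_{a_3}) = \langle f_{A_1}, f_{A_3} \rangle
  &\geq \langle f_{A_2}, f_{A_3} \rangle - \|f_{A_1} - f_{A_2}\| \\
  &\geq m - \sqrt{2/N}.
\end{align*}
Since $N$ is arbitrary, $a_1 \sim a_3$.

By Lemma~\ref{l:primitive}, $\sim$ has a single class, so \eqref{eq:cauchy} holds for all $A$ and $B$. Thus $f_B$ has a limit $f$ in $L^2$ as $|B| \to \infty$, and passing to the limit in \eqref{eq:cauchy} gives the estimate. The limit is invariant because $g \cdot f_B = f_{g \cdot B}$. Like each $f_B$, it takes values in $[0,1]$ and has mean $\bP(E_a)$, which gives the last assertion.
\end{proof}

The de Finetti theorem of \cite{JT} is not needed below, but it follows at once.

\begin{cor}[{\cite[Theorem~1.1]{JT}}]
If $Z$ is a standard Borel space, then every ergodic, $G$-invariant probability measure on $Z^M$ has the form $\lambda^M$.
\end{cor}

\begin{proof}
Let $\lambda$ be the common law of the coordinates $z(a)$. Given distinct $a_1, \ldots, a_n$ and Borel sets $S_1, \ldots, S_n \subseteq Z$, take $A_1, \ldots, A_n$ from Lemma~\ref{l:blowup} with $C = \emptyset$. Let $f_i$ be the proportion of $a \in A_i$ with $z(a) \in S_i$. By invariance, $\bP(z(a_i) \in S_i \text{ for all } i) = \E \prod_i f_i$. By Proposition~\ref{p:lln}, this is within $n/\sqrt{N}$ of $\prod_i \lambda(S_i)$. Let $N \to \infty$.
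\end{proof}

\section{Invariant measures on linear orders}\label{sec:orders}

We regard $\LO(M)$ as the closed subset of $2^{M \times M}$ consisting of the strict linear orders, with the natural action of $G$. Fix an ergodic, $G$-invariant probability measure $\mu$ on $\LO(M)$, and let $<$ be a random order with law $\mu$.

Let $A \subseteq M$ be finite and non-empty. For $b \notin A$, let $r_A(b)$ be the proportion of $a \in A$ with $a < b$. For $u \in (0,1)$, let $A[u]$ be the $\lceil u|A| \rceil$-th smallest element of $A$. Both depend on $<$, and
\begin{equation}\label{eq:rank}
  A[u] < b \iff u \leq r_A(b).
\end{equation}

The plan is to replace a point $a$ by a large set $A$ of copies, and to let the label $U_a$ select the copy $A[U_a]$. For this we need to know that the way two such sets interleave is almost deterministic.

\begin{lemma}\label{l:curve}
For every $2$-type $\tau$, there is a non-decreasing function $\phi_\tau \colon (0,1) \to [0,1]$ such that, for all $N \geq 1$ and all $N$-element sets $A, B$ with $A \times B \subseteq \tau$,
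\[
  \E \int_0^1 \big| r_A(B[u]) - \phi_\tau(u) \big| \, du \leq \frac{2}{\sqrt{N}}.
\]
\end{lemma}

\begin{proof}
For $b \in M$, the set $X_b = \{a : (a,b) \in \tau\}$ is non-empty by transitivity, and it is an orbit of $G_{\{b\}}$. Proposition~\ref{p:lln}, applied with $C = \{b\}$ to the events $\{a < b\}$ for $a \in X_b$, gives a $[0,1]$-valued random variable $\eta_b$ such that
\begin{equation}\label{eq:first}
  \|r_A(b) - \eta_b\| \leq |A|^{-1/2} \quad \text{for all finite, non-empty } A \subseteq X_b.
\end{equation}
For $g \in G$, we have $g \cdot r_A(b) = r_{g \cdot A}(g \cdot b)$, and hence $g \cdot \eta_b = \eta_{g \cdot b}$. In particular, the distribution function $F(t) = \bP(\eta_b \leq t)$ does not depend on $b$. Define
\[
  \phi_\tau(u) = \min \{t \in [0,1] : u \leq F(t)\}.
\]

Now let $A$ and $B$ be as in the statement. For $t \in [0,1]$, let $F_1(t)$ be the proportion of $b \in B$ with $\eta_b \leq t$, and let $F_2(t)$ be the proportion of $b \in B$ with $r_A(b) \leq t$. Apply Proposition~\ref{p:lln} again, this time with $C = \emptyset$, to the events $\{\eta_b \leq t\}$ for $b \in M$. Since $\mu$ is ergodic, we get
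\begin{equation}\label{eq:second}
  \|F_1(t) - F(t)\| \leq N^{-1/2} \quad \text{for every } t.
\end{equation}

We have the equivalences
\[
  r_A(B[u]) \leq t \iff u \leq F_2(t), \qquad \phi_\tau(u) \leq t \iff u \leq F(t),
\]
the first because $\{b \in B : r_A(b) \leq t\}$ is an initial segment of $(B, <)$. Each of them describes a set of points $(u,t)$ in the unit square. Computing the area of the symmetric difference of these two sets in two ways gives
\begin{align*}
  \int_0^1 \big| r_A(B[u]) - \phi_\tau(u) \big| \, du
  &= \int_0^1 |F_2(t) - F(t)| \, dt \\
  &\leq \frac{1}{N} \sum_{b \in B} |r_A(b) - \eta_b| + \int_0^1 |F_1(t) - F(t)| \, dt.
\end{align*}
In the second line, we bounded $\int_0^1 |F_2 - F_1|$ using the identity $\int_0^1 |\one_{s \leq t} - \one_{s' \leq t}| \, dt = |s - s'|$ for $s, s' \in [0,1]$. By \eqref{eq:first} and \eqref{eq:second}, each of the two terms has expectation at most $N^{-1/2}$.
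\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
Define $\prec$ by \eqref{eq:model}, using the functions of Lemma~\ref{l:curve} and labels that are independent of $<$. It suffices to show that, for any distinct $a_1, \ldots, a_n$, the restrictions of $<$ and $\prec$ to $\{a_1, \ldots, a_n\}$ have the same law.

Take $N$-element sets $A_1, \ldots, A_n$ from Lemma~\ref{l:blowup} with $C = \emptyset$, and put $b_i = A_i[U_{a_i}]$. For each fixed value of $<$, the tuple $(b_1, \ldots, b_n)$ is uniformly distributed on $A_1 \times \cdots \times A_n$. This tuple is therefore independent of $<$. It always lies in the orbit of $(a_1, \ldots, a_n)$, so by the invariance of $\mu$,
\begin{equation}\label{eq:samelaw}
  \{(i,j) : b_i < b_j\} \quad \text{has the same law as} \quad \{(i,j) : a_i < a_j\}.
\end{equation}
For $i \neq j$, \eqref{eq:rank} and \eqref{eq:model} give
\[
  b_i < b_j \iff U_{a_i} \leq r_{A_i}(A_j[U_{a_j}]), \qquad
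  a_i \prec a_j \iff U_{a_i} \leq \phi_{\tp(a_i a_j)}(U_{a_j}).
\]
The label $U_{a_i}$ is uniform and independent of the pair $(<, U_{a_j})$. So the probability that exactly one of these two conditions holds is
\[
  \E \big| r_{A_i}(A_j[U_{a_j}]) - \phi_{\tp(a_i a_j)}(U_{a_j}) \big|,
\]
which is at most $2/\sqrt{N}$ by Lemma~\ref{l:curve}. Hence $\{(i,j) : b_i < b_j\} = \{(i,j) : a_i \prec a_j\}$ outside an event of probability at most $2n^2/\sqrt{N}$. Combine this with \eqref{eq:samelaw} and let $N \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The alternatives exclude each other because $\muu$ is not a point mass. The invariant probability measures form a compact convex set. Its extreme points are ergodic, since a non-ergodic measure is split by conditioning on an invariant event and on its complement. By the Krein--Milman theorem, it is thus enough to take an ergodic $\mu$ and prove that either $\mu = \muu$ or \ref{i:fixed} holds. Let $(\phi_\tau)$ be given by Theorem~\ref{th:rep}.

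By an \emph{interval} we mean a non-empty open subinterval of $(0,1)$. Say that a $2$-type $\tau$ is \emph{decided} on an interval $I$ if the inequality $u \leq \phi_\tau(v)$ has the same truth value for all $u, v \in I$. This property passes to subintervals. Moreover:
\begin{equation}\label{eq:shrink}
  \text{if $\phi_\tau$ is not the identity on $I$, then $\tau$ is decided on a subinterval of $I$.}
\end{equation}
Indeed, pick $w \in I$ with $\phi_\tau(w) \neq w$, and let $J$ be the interval of points of $I$ strictly between $w$ and $\phi_\tau(w)$. If $w < \phi_\tau(w)$, then $u < \phi_\tau(w) \leq \phi_\tau(v)$ for all $u, v \in J$. If $\phi_\tau(w) < w$, then $\phi_\tau(v) \leq \phi_\tau(w) < u$ for all $u, v \in J$.

There are finitely many $2$-types, so we can fix an interval $I$ on which as many of them as possible are decided. By \eqref{eq:shrink} and maximality, $\phi_\tau$ is the identity on $I$ whenever $\tau$ is not decided on $I$. Let $(V_a)_{a \in M}$ be independent and uniform in $I$, and define $\prec_I$ by \eqref{eq:model} with $V$ in place of $U$. On a finite subset of $M$, the labels $V$ are distributed as the labels $U$ conditioned on an event of positive probability. Hence $\prec_I$ is also almost surely a linear order.

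Write $a \approx b$ if $a = b$ or $\tp(ab)$ is not decided on $I$. This relation is $G$-invariant. Let $a \neq b$. If $a \approx b$, then almost surely $\prec_I$ orders $a$ and $b$ in the same way as their labels; otherwise, it orders them deterministically. So $a \approx b$ exactly when both $a \prec_I b$ and $b \prec_I a$ have positive probability, and $\approx$ is symmetric. It is also transitive. Indeed, if $a \approx b \approx c$ are distinct, then almost surely $V_a < V_b < V_c$ implies $a \prec_I c$ and $V_c < V_b < V_a$ implies $c \prec_I a$. Both events have positive probability, so $a \approx c$.

Lemma~\ref{l:primitive} leaves two possibilities. If $\approx$ is equality, then every $2$-type is decided on $I$. Whether $a \prec_I b$ then depends only on $\tp(ab)$, so $\prec_I$ is a $G$-invariant linear order. If $\approx$ has a single class, then no $2$-type is decided on $I$, nor, by maximality, on any other interval. By \eqref{eq:shrink}, every $\phi_\tau$ is then the identity on $(0,1)$, and $\mu = \muu$.
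\end{proof}

\section{Examples and the remaining invariant measures}\label{sec:examples}

\subsection{The hypotheses}

Lemma~\ref{l:primitive} and Proposition~\ref{p:lln} were applied only with $|C| \leq 1$. The same proofs therefore give Theorem~\ref{th:rep}, and the dichotomy between an invariant order and a unique invariant measure, for every transitive group $G \leq \Sym(M)$ with no algebraicity such that:
\begin{enumerate}[label=(\alph*)]
\item\label{i:triples} $G$ has finitely many orbits on $M^3$;
\item\label{i:prim} $G$ is primitive on $M$, and each $G_{\{b\}}$ is primitive on each of its orbits in $M \setminus \{b\}$.
\end{enumerate}
For example, $\muu$ is the only measure invariant under a $3$-transitive group with no algebraicity. This covers the generic coloring of the $4$-element subsets of $M$ with countably infinitely many colors, which is not $\aleph_0$-categorical.

Condition \ref{i:triples} cannot simply be dropped, by an example of Jahel and Perruchaud \cite{JP}. Nor can \ref{i:prim} be reduced to the primitivity of $G$. The group of all increasing or decreasing bijections of $\Q$ is primitive, has no algebraicity, and has finitely many orbits on each $\Q^n$. It preserves no linear order, but it preserves the measure giving mass $1/2$ to the usual order and mass $1/2$ to its reverse.

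\subsection{All ergodic measures}

Let $M$ again be as in Theorem~\ref{th:main}. Call a family of non-decreasing functions $\phi_\tau \colon (0,1) \to [0,1]$ \emph{admissible} if \eqref{eq:model} almost surely defines a linear order. This amounts to finitely many conditions, one for each orbit of triples.

\begin{cor}
Formula \eqref{eq:model} gives a bijection between the admissible families, up to equality almost everywhere, and the ergodic, $G$-invariant probability measures on $\LO(M)$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:blowup} with $N > n$, every $n$-element subset of $M$ is disjoint from one of its $G$-translates. Approximating by events that involve finitely many labels, we see that an invariant event for the labels is independent of itself. So the law of the labels is ergodic, and hence so is its equivariant image, the law of $\prec$. The map is onto by Theorem~\ref{th:rep}.

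For injectivity, fix $b$ and $\tau$, and compute $r_A(b)$ in the order $\prec$, for $A \subseteq X_b$. By the classical law of large numbers, $r_A(b) \to \phi_\tau(U_b)$ in $L^2$ as $|A| \to \infty$. Thus the law of $\prec$ determines the law of $\phi_\tau(U_b)$, and this determines the non-decreasing function $\phi_\tau$ almost everywhere.
\end{proof}

As an illustration, consider the last example of \cite[Section~5.2]{JT}. The points of $M$ can be viewed as segments in a dense linear order, no two sharing an endpoint. Each segment chooses one of its endpoints by a fair coin toss, and the segments are ordered by the chosen endpoints. Let labels up to $1/2$ choose the left endpoint, and larger labels the right one. Then \eqref{eq:model} holds with $\phi_{\tp(ab)}(v)$ equal to half the number of endpoints of $a$ that lie below the endpoint of $b$ chosen by $v$.

\end{document}
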